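\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\hbar}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ext}{\mathcal{E}xt}
\newcommand{\rhom}{R\mathcal{H}om}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

\begin{document}

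\title{Convolution of regular holonomic DQ-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that convolution does not preserve the regularity of holonomic
DQ-modules. More precisely, near a general point of its support, every
holonomic module is a direct summand of the convolution of two regular
ones. For convolutions with finite fibers we give an optimal bound on the
resulting irregularity.
\end{abstract}

\section*{Introduction}

Kashiwara and Kawai \cite{KK81} established two basic properties of regular
holonomic microdifferential systems. Regularity can be tested at general
points of the support, and it is preserved by the usual operations.

Regular holonomic modules are also defined over the deformation
quantization of a complex symplectic manifold, see \cite{KS08,DK11} and the
survey \cite{Sc07}. The basic operation in that setting is the convolution
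of kernels. Kashiwara and Schapira \cite{KS12} proved that proper
convolution preserves coherence and holonomicity. To our knowledge, whether
it preserves regularity has remained open.

We prove that the first property holds for DQ-modules
(Proposition~\ref{pro:KK}) and that the second one fails. For example, the
equation
\[
\bigl(x^3+(\h\partial_x)^{12}-\h\bigr)u=0
\]
defines a regular holonomic module. Near the origin, its convolution with the
kernel $e^{tx^2/\h}$ is the module of the function $\exp(t\h^{-1/3})$, which
is nowhere regular.

Our main result, Theorem~\ref{th:main}, says that all generic irregular
behavior arises in this way, in every dimension. It is enough to use simple
kernels along smooth Lagrangian submanifolds and one explicit sequence of
modules on the plane. The idea is that the equation $(x^m-\h)u=0$ describes
evaluation at $x=\h^{1/m}$. Its symbol is not reduced. Adding a high power of
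$\h\partial_x$ makes the symbol reduced, and we show that this does not change
the convolution. The theorem concerns general points of the support only.

We also prove that a convolution with finite fibers is regular when the
scheme-theoretic composition of the supports is reduced, and we bound its
irregularity in general (Proposition~\ref{pro:bound}). In the last section we
show that the local Euler characteristic of the solution complex of two
regular holonomic modules is not determined by their characteristic cycles.

\section*{Notations and conventions}

For a complex manifold $T$ we write $\OO_T((\h))=\OO_T[[\h]][\h^{-1}]$. For a
complex $\M$ of sheaves of $\C[[\h]]$-modules, $\gr\M$ is the cone of
$\h\colon\M\to\M$. The reduced ideal of an analytic set $\Lambda$ is denoted
by $I_\Lambda$.

All statements are local. We thus work in Darboux coordinates $(t,\tau)$,
with the algebra $\A=(\OO[[\h]],\star)$ given by
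\[
f\star g=\sum_\alpha\frac{\h^{|\alpha|}}{\alpha!}\,
\partial_\tau^\alpha f\,\partial_t^\alpha g ,
\]
so that $\tau_j=\h\partial_{t_j}$. We set $\W=\A[\h^{-1}]$. Every DQ-algebroid
on a complex symplectic manifold has this form locally, in any Darboux chart
(see \cite{KS12}).

\section{DQ-modules (after \cite{KS12})}

We collect the known results that will be used.

\subsubsection*{Reduction modulo $\h$}

A sheaf $\M$ of $\C[\h]$-modules is \emph{cohomologically complete} if
$\rhom_{\C[\h]}(\C[\h^{\pm1}],\M)=0$. The following is proved in
\cite[Chapter~1]{KS12} and summarized in \cite[\S1]{DGS}.

\begin{theorem}\label{th:gr}
Let $\mathcal R$ be $\A$ or $\OO_T[[\h]]$.
\begin{itemize}
\item[\rm(i)] $\mathcal R$ is Noetherian. Its coherent modules are
$\h$-adically complete and cohomologically complete.
\item[\rm(ii)] A cohomologically complete $\mathcal R$-module $\M$ is coherent
as soon as $\gr\M$ has coherent cohomology.
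\item[\rm(iii)] The functor $\gr$ is conservative on bounded complexes with
coherent cohomology. If $\M$ is such a complex and $\gr\M$ is concentrated in
degree $0$, then so is $\M$, and $\M$ has no $\h$-torsion.
\end{itemize}
\end{theorem}

\subsubsection*{Holonomic modules}

Let $X$ be symplectic of dimension $2n$. A \emph{lattice} of a coherent
$\W$-module is a coherent $\A$-submodule that generates it over $\W$. Lattices
exist locally. Given two of them, each is locally contained in a multiple of
the other by a power of $\h$.

A coherent $\W$-module $\M$ is \emph{holonomic} if its support is Lagrangian.
In this case $\M^*=\ext^n_\W(\M,\W)$ is a holonomic right module with the same
support, and $\M^{**}\simeq\M$ \cite[Chapter~7]{KS12}. The
\emph{characteristic cycle} of $\M$ is the cycle of $\gr\M_0$, for any
lattice $\M_0$. One says that $\M$ is \emph{simple} along a smooth Lagrangian
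submanifold $\Lambda$ if it locally has a lattice with
$\gr\M_0\simeq\OO_\Lambda$.

\subsubsection*{Convolution}

Let $X_2^a$ be the manifold $X_2$ with the opposite algebra. A module $\K$ on
$X_1\times X_2^a$ is called a kernel. Its convolution with a module $\M$ on
$X_2$ is
\[
\K\circ\M=Rp_{1!}\bigl(\K\otimes^L_{p_2^{-1}\A}p_2^{-1}\M\bigr).
\]
We call the convolution \emph{proper} if $p_1$ is proper on
$\supp\K\cap p_2^{-1}\supp\M$.

\begin{theorem}[{\cite[Theorem~3.2.1 and Chapter~7]{KS12}}]\label{th:conv}
A proper convolution of coherent $\A$-modules has coherent cohomology, and
\[
\gr(\K\circ\M)\simeq Rp_{1!}(\gr\K\otimes^L_\OO p_2^*\gr\M).
\]
If both supports are Lagrangian, the cohomology modules become holonomic
after inverting $\h$.
\end{theorem}

\section{Regular lattices}

\begin{definition}
Let $\M$ be holonomic with support $\Lambda$. We say that $\M$ is
\emph{regular at} $y\in\Lambda$ if, near $y$, it has a lattice $\M_0$ with
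$I_\Lambda\cdot\gr\M_0=0$. We say that $\M$ is \emph{regular} if this holds on
a dense open subset of $\Lambda$.
\end{definition}

One can instead require the condition at every point, as in \cite{DK11}. This
gives the same notion. The proof uses lattices whose reduction has pure
support, a device from the theory of filtered rings that goes back to Gabber
(see \cite{Bj93}, and also \cite{vdE86}).

\begin{proposition}\label{pro:KK}
A regular holonomic module is regular at every point of its support.
\end{proposition}

\begin{proof}
We work in a neighborhood of a given point, in which $\Lambda=\supp\M$ has
finitely many irreducible components and $\M^*$ has a lattice $\N_0$.

(i) Set $\M_0=\ext^n_\A(\N_0,\A)$. Since $\Lambda$ has codimension $n$, we have
$\ext^{n-1}_\OO(\gr\N_0,\OO)=0$. Hence there is an exact sequence
\[
0\to\M_0\xrightarrow{\ \h\ }\M_0\to\ext^n_\OO(\gr\N_0,\OO).
\]
Thus $\M_0$ is a lattice of $\M$. All associated components of the last sheaf
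have codimension $n$. Therefore the support of any coherent subsheaf of
$\gr\M_0$ is a union of irreducible components of $\Lambda$.

(ii) Define an increasing sequence of lattices by
\[
\M_{j+1}=\h^{-1}\ker\bigl(\M_j\to\gr\M_j/I_\Lambda\gr\M_j\bigr).
\]
On each component of $\Lambda$, choose a point where $\M$ is regular. Near that
point there is a lattice $\M'\supset\M_0$ with $I_\Lambda\gr\M'=0$, and
$\M_j\subset\M'$ by induction on $j$. So there is an integer $c$ such that
$\M_j\subset\h^{-c}\M_0$ near the chosen points, for all $j$.

This inclusion holds everywhere. Indeed, suppose that $\M_j\subset\h^{-e}\M_0$
with $e>c$. The image of $\M_j$ in
$\h^{-e}\M_0/\h^{1-e}\M_0\simeq\gr\M_0$ vanishes at the chosen points, so it is
zero by (i). We may thus lower $e$ until $e=c$.

Since $\A$ is Noetherian, the sequence $(\M_j)$ is locally stationary. Finally,
$\M_{j+1}=\M_j$ means that $I_\Lambda\gr\M_j=0$.
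\end{proof}

\section{Modules with smooth support}

Let $T\subset\C^r$ be open. We identify it with the zero section $\{\tau=0\}$
of $T^*T$. Then $\OO_T[[\h]]$ is a subalgebra of $\A|_T$.

\begin{lemma}\label{lem:smooth}
Let $\N$ and $\N'$ be holonomic modules supported by $T$.
\begin{itemize}
\item[\rm(i)] Any lattice $\N_0$ of $\N$ is coherent over $\OO_T[[\h]]$. It is
locally free on the dense open set where $\gr\N_0$ is locally free over
$\OO_T$.
\item[\rm(ii)] Any $\OO_T((\h))$-linear morphism $f\colon\N\to\N'$ that commutes
with $\tau_1,\dots,\tau_r$ is $\W$-linear.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Locally $\gr\N_0$ is killed by some power $I_T^k$, so it is
$\OO_T$-coherent. The sheaf $\N_0$ is cohomologically complete by
Theorem~\ref{th:gr}~(i). It is thus $\OO_T[[\h]]$-coherent by
Theorem~\ref{th:gr}~(ii). By Theorem~\ref{th:gr}~(iii), any lift of a basis
of $\gr\N_0$ is a basis of $\N_0$.

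(ii) By (i) we may locally choose lattices with $f(\N_0)\subset\N'_0$. Choose
$k$ so that $I_T^k$ kills $\gr\N_0$ and $\gr\N_0'$. For $|\alpha|=pk$, the
operator $\tau^\alpha$ maps each of these lattices into its multiple by
$\h^p$. By Taylor's formula, any $a\in\A$ can be written as
\[
a=\sum_{|\alpha|<pk}a_\alpha\star\tau^\alpha
 +\sum_{|\alpha|=pk}b_\alpha\star\tau^\alpha,
\qquad a_\alpha\in\OO_T[[\h]],\quad b_\alpha\in\A .
\]
Hence $f(au)-af(u)\in\h^p\N'_0$ for all $u\in\N_0$ and all $p$. It follows that
$f(au)=af(u)$.
\end{proof}

\subsubsection*{Exponents}

Let $m\geq1$ and let $z$ be a variable with $z^m=\h$. For
$\varphi\in\OO(T)((z))$, let $\E_\varphi$ be the sheaf $\OO_T((z))$ with the
commuting operators
\[
\tau_j=\h\,(\partial_{t_j}+\partial_{t_j}\varphi).
\]
We regard it as a free $\OO_T((\h))$-module of rank $m$. Isomorphisms involving
the $\E_\varphi$ are understood to be $\OO_T((\h))$-linear and to commute with
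the $\tau_j$.

\begin{proposition}\label{pro:exp}
Let $\N$ be holonomic with support $T$. Every non-empty open subset of $T$
contains a polydisc on which
\begin{equation}\label{eq:exp}
\N^{\oplus m}\simeq\E_{\varphi_1}\oplus\dots\oplus\E_{\varphi_l}
\end{equation}
for some $m\geq1$ and some $\varphi_i\in z^{-1}\OO[z^{-1}]$ vanishing at the
center of the polydisc.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:smooth}~(i) we may assume that $\N$ is free over
$\OO_T((\h))$. Apply Proposition~\ref{pro:TS} to the connection
$\nabla_j=\h^{-1}\tau_j$, and note that
$\N\otimes_{\C((\h))}\C((z))\simeq\N^{\oplus m}$.
\end{proof}

\begin{lemma}\label{lem:pole}
Assume that \eqref{eq:exp} holds, and that $\N$ has a lattice $\N_0$ with
$I_T^k\gr\N_0=0$. Then each $d\varphi_i$ has a pole in $z$ of order at most
$m(1-1/k)$. In particular, if $\N$ is regular, no $d\varphi_i$ has a pole.
\end{lemma}

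\begin{proof}
Suppose that $\partial_{t_j}\varphi_i=az^{-p}+\cdots$ with $a\neq0$ and $p>0$.
In $\E_{\varphi_i}$ we have, for all $q\geq0$,
\[
\tau_j^{kq}(1)=z^{kq(m-p)}\bigl(a^{kq}+O(z)\bigr).
\]
On the other hand, $\tau_j^{kq}\N_0\subset\h^q\N_0$, and $\N_0$ is locally
finitely generated over $\OO_T[[\h]]$. Hence, locally,
$\tau_j^{kq}(1)\in z^{mq-c}\OO_T[[z]]$ with $c$ independent of $q$. Letting $q$
tend to infinity, we get $k(m-p)\geq m$.
\end{proof}

\section{Convolution of regular modules}

Let $\Delta\subset\C$ be a disc centered at $0$, and let $(x,\xi)$ be the
coordinates on $T^*\Delta$. For $m\geq3$ set
\[
P_m=x^m+\xi^{4m}-\h,\qquad \Q_m=\W/\W P_m .
\]
The module $\A/\A P_m$ has no $\h$-torsion, and its reduction is
$\OO/(x^m+\xi^{4m})$. This is the structure sheaf of the reduced union of the
smooth curves $x=\zeta\xi^4$, where $\zeta^m=-1$. Hence $\Q_m$ is regular
holonomic.

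Let $S(t,x)$ be a holomorphic function on $T\times\Delta$ divisible by $x^2$.
Let $\LL_S$ be the simple module along the graph of $dS$ generated by
$e^{S/\h}$. As a sheaf on this graph it is $\OO_{T\times\Delta}((\h))$, and the
action is given by
\[
\tau_j=\h\partial_{t_j}+\partial_{t_j}S,\qquad
\xi=\h\partial_x+\partial_xS .
\]
The transposition $x\mapsto x$, $\xi\mapsto-\xi$ turns $\LL_S$ into a simple
kernel $\K_S$ on $T^*T\times(T^*\Delta)^a$. Note that $P_m$ is equal to its
transpose.

Since $x$ divides $\partial_xS$, we may shrink $T$ and $\Delta$ so that
\begin{equation}\label{eq:unit}
x^m+(\partial_xS)^{4m}=x^m\cdot(\text{a nowhere vanishing function}).
\end{equation}
Then $\supp\K_S\cap p_2^{-1}\supp\Q_m=\{x=\xi=\tau=0\}$, and $p_1$ maps this
set isomorphically onto the zero section $T$. In particular, the convolution is
proper.

\begin{proposition}\label{pro:key}
Under the assumption \eqref{eq:unit}, the complex $\K_S\circ\Q_m$ is
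concentrated in degree $0$, and
\[
\K_S\circ\Q_m\simeq\E_\varphi,\qquad \varphi=z^{-m}S(t,z).
\]
\end{proposition}

\begin{proof}
(i) Let $\mathcal F$ be the restriction of the sheaf
$\OO_{T\times\Delta}[[\h]]$ to $T\times\{0\}$. Use the two-term free resolution
of $\A/\A P_m$. The convolution of the two given lattices is then the complex
\[
\mathcal F\xrightarrow{\ P_m\ }\mathcal F
\]
in degrees $-1$ and $0$. By Theorem~\ref{th:conv} it has $\A$-coherent
cohomology. Modulo $\h$, the differential is multiplication by the function
\eqref{eq:unit}. By Theorem~\ref{th:gr}~(iii), $P_m$ is injective and its
cokernel $\mathcal C$ has no $\h$-torsion. By Lemma~\ref{lem:smooth}~(i),
$\mathcal C$ is free over $\OO_T[[\h]]$ with basis $1,x,\dots,x^{m-1}$.

(ii) Let $\mathrm{ev}\colon\mathcal F\to\OO_T[[z]]$ be Taylor expansion in $x$
followed by the substitution $x=z$, $\h=z^m$. Give $x$ the weight $1$ and $\h$
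the weight $m$. The operator $\xi=\h\partial_x+\partial_xS$ raises weights by at
least $1$. Hence $\mathrm{ev}(\xi^iv)\in z^i\OO_T[[z]]$ for all
$v\in\mathcal F$.

Let $\eta$ be a new variable and set
\[
\langle\eta^i,v\rangle=z^{-i}\,\mathrm{ev}(\xi^iv).
\]
By linearity and $z$-adic continuity, this extends to a pairing
\[
\C[\eta][[z]]\times\mathcal F\to\OO_T[[z]],
\]
which is $\OO_T[[\h]]$-linear in the second argument. Using
$\xi^ix=x\xi^i+i\h\xi^{i-1}$, we find
\begin{equation}\label{eq:pair}
\langle g,\xi v\rangle=\langle z\eta g,v\rangle,\qquad
\langle g,xv\rangle=\langle(z+z^{m-1}\partial_\eta)g,v\rangle .
\end{equation}
Since $\tau_j$ commutes with $\xi$, we also have
\begin{equation}\label{eq:flat}
\langle g,\tau_jv\rangle
=\h\,(\partial_{t_j}+\partial_{t_j}\varphi)\langle g,v\rangle .
\end{equation}

(iii) Write
\[
(z+z^{m-1}\partial_\eta)^m-z^m=z^{2m-2}\,\partial_\eta B,\qquad
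B=\sum_{i=1}^m\binom mi(z^{m-2}\partial_\eta)^{i-1}.
\]
As $m\geq3$, we have $B\equiv m$ modulo $z$. So $B$ is invertible on
$\C[\eta][[z]]$. By \eqref{eq:pair},
\begin{equation}\label{eq:P}
\langle g,P_mv\rangle
=z^{2m-2}\bigl\langle\partial_\eta Bg+z^{2m+2}\eta^{4m}g,\ v\bigr\rangle .
\end{equation}
Let $J$ denote integration in $\eta$ from $0$. The equation
\[
g=1-z^{2m+2}B^{-1}J(\eta^{4m}g)
\]
has a unique solution in $\C[\eta][[z]]$, because its right-hand side is a
$z$-adic contraction. Since $\partial_\eta B(1)=0$, this solution makes
\eqref{eq:P} vanish for all $v$.

(iv) For this $g$, the map $\langle g,\cdot\rangle$ induces an
$\OO_T[[\h]]$-linear morphism
\[
\lambda\colon\mathcal C\to\OO_T[[z]].
\]
We have $g\equiv1$ modulo $z^m$. Thus $\lambda(x^i)\equiv z^i$ modulo $\h$ for
$0\leq i<m$. It follows that $\gr\lambda$ is an isomorphism, and so is
$\lambda$. By \eqref{eq:flat} it commutes with the $\tau_j$. It remains to
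invert $\h$.
\end{proof}

\begin{corollary}\label{cor:counter}
Let $T\subset\C$ and $\Delta$ be small discs, and let $S=tx^2$. The modules
$\K_S$ and $\Q_3$ are regular holonomic. Their convolution is proper and is
regular at no point of its support.
\end{corollary}

\begin{proof}
By Proposition~\ref{pro:key}, $\K_S\circ\Q_3\simeq\E_\varphi$ with
$\varphi=t/z$. So \eqref{eq:exp} holds for this module with $m=l=3$ and all
$\varphi_i$ equal to $\varphi$. Since $d\varphi$ has a pole near every point,
Lemma~\ref{lem:pole} applies.
\end{proof}

\subsubsection*{Realization of holonomic modules}

\begin{theorem}\label{th:main}
Let $\N$ be a holonomic $\W$-module on a complex symplectic manifold. There is
a dense open subset of $\supp\N$ each point of which has a neighborhood $U$
with the following property. There exist an integer $m\geq3$, a disc $\Delta$
and a kernel $\K$ on $U\times(T^*\Delta)^a$ such that:
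\begin{itemize}
\item[\rm(a)] $\K$ is a finite direct sum of simple modules along smooth
Lagrangian submanifolds, and in particular is regular;
\item[\rm(b)] $p_1$ is a closed embedding on the set
$\supp\K\cap p_2^{-1}\supp\Q_m$;
\item[\rm(c)] $\K\circ\Q_m\simeq\N^{\oplus m}|_U$ as $\W$-modules.
\end{itemize}
\end{theorem}

\begin{proof}
The points that have such a neighborhood form an open set. It is enough to find
one in any non-empty open subset of the smooth locus of $\supp\N$. There we
choose Darboux coordinates in which the support is the zero section $T$.

After shrinking $T$, Proposition~\ref{pro:exp} gives a decomposition
\eqref{eq:exp}. We may also assume that $\N$ has a lattice whose reduction is
killed by a power of $I_T$. By Lemma~\ref{lem:pole}, the $d\varphi_i$ have poles
of order at most $m-1$. The same holds for the $\varphi_i$, since they vanish
at the center of $T$.

Now adjoin a cube root of $z$ and call it $z$ again. This replaces $m$ by $3m$
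and preserves \eqref{eq:exp}. We may therefore assume that $m\geq3$ and that the
$\varphi_i$ have poles of order at most $m-3$. Then
\[
S_i(t,x)=x^m\varphi_i(t,x)
\]
is a polynomial in $x$ divisible by $x^2$. Shrink $T$ and choose $\Delta$ so
that \eqref{eq:unit} holds for all the $S_i$, and set $\K=\bigoplus_i\K_{S_i}$.
Then (a) and (b) hold. By Proposition~\ref{pro:key},
\[
\K\circ\Q_m\simeq\bigoplus_i\E_{\varphi_i}\simeq\N^{\oplus m}.
\]
This isomorphism is $\W$-linear by Lemma~\ref{lem:smooth}~(ii).
\end{proof}

Hence no weakening of regularity that is tested at general points can restore
stability under convolution.

\begin{corollary}
Consider a class of holonomic modules on complex symplectic manifolds that
contains the regular modules and is stable under direct summands and proper
convolution. Assume that membership can be tested locally on a dense open
subset of the support. Then the class contains all holonomic modules.
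\end{corollary}

\subsubsection*{A bound for the irregularity}

Let $\K$ and $\M$ be regular holonomic modules on $X_1\times X_2^a$ and $X_2$.
Give their supports the reduced structure, and let $Z$ be the scheme-theoretic
intersection $\supp\K\cap p_2^{-1}\supp\M$.

\begin{proposition}\label{pro:bound}
Assume that $p_1$ is finite on $Z$. Set $\Lambda=p_1(Z)$, and assume that the
pull-back of $I_\Lambda^k$ vanishes on $Z$. Then each $H^i(\K\circ\M)$ locally
has a lattice whose reduction is killed by $I_\Lambda^k$. In particular, it is
regular if $k=1$.

In any decomposition \eqref{eq:exp} of $H^i(\K\circ\M)$ at a general point of
its support, the differentials of the exponents have poles of order at most
$m(1-1/k)$. This bound is attained for every $k\geq2$.
\end{proposition}

\begin{proof}
Near a point of $X_1$, the convolution is the direct sum of the contributions
of the finitely many points of $Z$ above it. Near each of these points,
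Proposition~\ref{pro:KK} gives lattices $\K_0$ and $\M_0$ whose reductions are
killed by the ideals of the supports. Then the sheaves
$\mathcal Tor^{\OO}_j(\gr\K_0,p_2^*\gr\M_0)$ are $\OO_Z$-modules.

Set $\mathcal C=\K_0\circ\M_0$. Since $p_1$ is finite on $Z$,
Theorem~\ref{th:conv} shows that $I_\Lambda^k$ kills every
$H^i(\gr\mathcal C)$. It therefore kills the submodule
$H^i(\mathcal C)/\h H^i(\mathcal C)$. The quotient of $H^i(\mathcal C)$ by its
$\h$-torsion is the required lattice.

The set $\Lambda$ is isotropic, so the support of $H^i(\K\circ\M)$ is a union
of irreducible components of $\Lambda$. At a general point of this support its
ideal is $I_\Lambda$. This gives regularity for $k=1$, and the bound follows
from Lemma~\ref{lem:pole}.

For the last statement take $\K=\K_S$ and $\M=\Q_m$, with $S=tx^2$ and $m=2k$.
Then $\OO_Z=\OO_T[x]/(x^{2k})$ and $\tau=x^2$ on $Z$, so that $\tau^k=0$. By
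Proposition~\ref{pro:key} the exponent is $tz^{2-m}$. Its differential has a
pole of order $m-2=m(1-1/k)$.
\end{proof}

\section{Solution complexes}

The solution complex of two holonomic modules is constructible
\cite[Chapter~7]{KS12}. For $\D$-modules, Kashiwara's index theorem computes
the local Euler characteristic of the solutions from the characteristic cycle.
There is no such formula for DQ-modules, even regular ones.

\begin{proposition}
On a neighborhood of the origin of $T^*\C^2$ there are a simple module $\LL$
and two regular holonomic modules $\M$ and $\M'$ with the following properties.
The modules $\M$ and $\M'$ have the same characteristic cycle. Their support
meets $\supp\LL$ along a smooth curve $T$, and
\[
\rhom_\W(\M,\LL)=0,\qquad
\rhom_\W(\M',\LL)\simeq\C((\h))_T^{\oplus3}[-1].
\]
\end{proposition}

\begin{proof}
Take $\LL=\LL_S$ with $S=tx^2$, and set
\[
\M=\W/(\W\tau+\W P_3),\qquad
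\M'=\bigoplus_{\zeta^3=-1}\W/\bigl(\W\tau+\W(x-\zeta\xi^4)\bigr).
\]
In each quotient the two operators commute, and their symbols form a regular
sequence that generates a reduced ideal. So the Koszul complexes are free
resolutions, and both modules are regular. Their common cycle is the reduced
variety $\{\tau=x^3+\xi^{12}=0\}$.

By the proof of Proposition~\ref{pro:key}, $P_3$ is injective on $\LL$ with
cokernel $\E_{t/z}$. On this cokernel $\tau$ acts by $z^2(1+z\partial_t)$, which
is invertible. This gives the first equality.

Similarly, $x-\zeta\xi^4$ acts on the lattice of $\LL$, modulo $\h$, as $x$ times
a unit. It is thus injective, and its cokernel is free of rank one over
$\OO_T[[\h]]$. Modulo $\h$, the operator $\tau$ acts on this cokernel by $x^2=0$.
Hence $\h^{-1}\tau=\partial_t+a$ with $a\in\OO_T[[\h]]$. On a small disc this
operator is conjugate to $\partial_t$. Each summand of $\M'$ therefore
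contributes $\C((\h))_T[-1]$.
\end{proof}

\begin{example}
Solutions with values in a simple module can be computed by extending scalars
along the embedding $\A|_\Delta\to\D_\Delta[[\h]]$, $\xi\mapsto\h\partial_x$ (see
\cite[\S8]{DGS}). This operation does not preserve regularity either. The
operator $P=\xi^2-x^2\xi-\h$ has reduced symbol, so $\W/\W P$ is regular. Its
image in $\D_\Delta[[\h]]$ is $\h Q$, where
$Q=\h\partial_x^2-x^2\partial_x-1$. The extended module thus has the lattice
$\D_\Delta[[\h]]/\D_\Delta[[\h]]Q$. The reduction of this lattice is the irregular
$\D$-module $\D_\Delta/\D_\Delta(x^2\partial_x+1)$.
\end{example}

\appendix

\section{Connections with a formal parameter}

For one independent variable, the following reduction goes back to Turrittin
\cite{Tu52} and Sibuya \cite{Si58}. We need it for several variables, and give
a proof by the same method.

For a polydisc $T\subset\C^r$ set $R=\OO(T)((z))$. A \emph{connection} is a free
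$R$-module $V$ of finite rank, with commuting operators
$\nabla_1,\dots,\nabla_r$ that satisfy the Leibniz rule with respect to
$\partial_{t_1},\dots,\partial_{t_r}$. To \emph{shrink} is to replace $T$ by a
smaller polydisc, possibly with another center. To \emph{ramify} is to replace
$z$ by a root of $z$.

\begin{proposition}\label{pro:TS}
After shrinking and ramifying, $V$ is a direct sum of connections
$(R,d+d\varphi)$, where $\varphi\in z^{-1}\OO(T)[z^{-1}]$ vanishes at the center
of $T$.
\end{proposition}

\begin{proof}
Let $l$ be the rank of $V$. We use induction on $l+r$, the case $r=0$ being
trivial. The vanishing at the center can be achieved at the end, by subtracting
from each $\varphi$ its value there.

(i) If $l=1$, the connection form is closed, hence equal to $d\psi$ with
$\psi\in R$. Let $\varphi$ be the polar part of $\psi$. The unit
$\exp(\psi-\varphi)$ gives the required isomorphism.

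In general, we may thus twist $V$ by a connection of rank one and assume that
$\bigwedge^lV$ has a horizontal generator. In any basis, the trace of the matrix
of $\nabla_1$ is then $\partial_{t_1}u/u$ for a unit $u$ of $R$. So this trace
has no pole in $z$.

(ii) Any non-zero element of $R$ becomes invertible after shrinking. By the
cyclic vector theorem over the fraction field of $R$, we may therefore assume
that $V$ has a basis $v,\nabla_1v,\dots,\nabla_1^{l-1}v$. Write
$\nabla_1^lv=\sum_{i=1}^la_i\nabla_1^{l-i}v$, and let $s$ be the maximum of $0$
and the numbers $-\ord_z(a_i)/i$. After ramifying, $s$ is an integer. In the
basis $(z^{si}\nabla_1^iv)_{0\leq i<l}$ we have
\[
z^s\nabla_1=z^s\partial_{t_1}+A,\qquad A=A_0+zA_1+\cdots .
\]

(iii) Suppose that $s=0$. Solving linear differential equations in $t_1$, order
by order in $z$, we obtain a basis killed by $\nabla_1$. In this basis the
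matrices of the other $\nabla_j$ do not depend on $t_1$. We conclude by the
induction hypothesis for $r-1$ variables.

(iv) Suppose that $s>0$. By the choice of $s$, the companion matrix $A_0$ is not
nilpotent at a general point. Its trace is zero by (i). Hence it has at least
two distinct eigenvalues there. After shrinking and changing basis, $A_0$ is
block diagonal, with two blocks $A_0'$ and $A_0''$ that have no common eigenvalue
at any point of $T$.

The commutator with $A_0$ is then invertible on off-diagonal block matrices.
Since $s>0$, a change of basis $1+z^iG$ with $i\geq1$ adds $z^i[A_0,G]$ to $A$
modulo $z^{i+1}$. A $z$-adically convergent product of such changes makes $A$
block diagonal. We obtain a decomposition $V=V'\oplus V''$ stable under
$\nabla_1$.

The component $V'\to V''$ of $\nabla_j$ is $R$-linear and commutes with
$\nabla_1$. Its lowest coefficient in $z$ intertwines $A_0'$ and $A_0''$, so this
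component is zero. The same holds for the component $V''\to V'$. Thus $V'$ and
$V''$ are connections of smaller rank, and the induction hypothesis applies.
\end{proof}

\begin{thebibliography}{vdE86}

\bibitem[Bj93]{Bj93}
J.-E.~Bj\"ork, \emph{Analytic $\D$-modules and applications}, Kluwer, 1993.

\bibitem[DGS]{DGS}
A.~D'Agnolo, S.~Guillermou and P.~Schapira, \emph{Regular holonomic
$\D[[\h]]$-modules}, arXiv:0906.2175.

\bibitem[DK11]{DK11}
A.~D'Agnolo and M.~Kashiwara, \emph{On quantization of complex symplectic
manifolds}, Comm. Math. Phys. \textbf{308} (2011), arXiv:1008.5273.

\bibitem[vdE86]{vdE86}
A.~van den Essen, \emph{Modules with regular singularities over filtered
rings}, Publ. Res. Inst. Math. Sci. \textbf{22} (1986).

\bibitem[KK81]{KK81}
M.~Kashiwara and T.~Kawai, \emph{On holonomic systems of microdifferential
equations III. Systems with regular singularities}, Publ. Res. Inst. Math.
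Sci. \textbf{17} (1981), 813--979.

\bibitem[KS08]{KS08}
M.~Kashiwara and P.~Schapira, \emph{Constructibility and duality for simple
holonomic modules on complex symplectic manifolds}, Amer. J. Math.
\textbf{130} (2008), 207--237.

\bibitem[KS12]{KS12}
M.~Kashiwara and P.~Schapira, \emph{Deformation quantization modules},
Ast\'erisque \textbf{345} (2012), arXiv:1003.3304.

\bibitem[Sc07]{Sc07}
P.~Schapira, \emph{Deformation quantization modules on complex symplectic
manifolds}, arXiv:0704.3007.

\bibitem[Si58]{Si58}
Y.~Sibuya, \emph{Sur r\'eduction analytique d'un syst\`eme d'\'equations
diff\'erentielles ordinaires lin\'eaires contenant un param\`etre}, J. Fac.
Sci. Univ. Tokyo Sect.~I \textbf{7} (1958).

\bibitem[Tu52]{Tu52}
H.~L.~Turrittin, \emph{Asymptotic expansions of solutions of systems of
ordinary linear differential equations containing a parameter}, in:
Contributions to the theory of nonlinear oscillations II, Princeton University
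Press, 1952.

\end{thebibliography}
\end{document}
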